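\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\btw}{b_{\rm tw}}
\newcommand{\Vol}{\mathcal V}

\title{\bf Tunnelling out of de Sitter space:\\ Least-action instantons for many fields\\ and the error of the thin-wall approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I consider gravity in $d\geq3$ dimensions coupled to any number of scalars, with a complete field-space metric and a potential bounded below. I prove that among the $O(d)$ symmetric instantons describing the decay of a de Sitter vacuum there is a regular one of least action, and that its exponent is the absolute minimum of the tunnelling-potential action. This exponent is smaller than the thin-wall value with the tension measured from the true vacuum, which settles a question left open by Brown. A matching lower bound gives an explicit error estimate for the thin-wall formula. I also show, for any number of fields, that a pass with $m^2<-dH^2$ always yields a non-constant instanton with less action than the Hawking-Moss solution. The exponentially enhanced rates reported by Copsey do not occur, and I identify the step that produced them.
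\end{abstract}

\section{Introduction: What the thin-wall formula leaves open}

Discussions of a landscape of de Sitter (dS) vacua, such as those built on the KKLT construction \cite{KKLT}, depend on estimates of the decay rate
\be
\Gamma=Ae^{-B},\qquad B=S_E-S_F ,
\ee
where $S_E$ is the Euclidean action of an instanton and $S_F$ that of the false vacuum. The usual estimate is the thin-wall formula of Coleman and de Luccia \cite{CdL} and Parke \cite{Parke}, which comes without an error bound. Copsey \cite{Copsey} examined when walls are really thin and concluded that thin-wall decays generically have $B<0$. For potentials with very small barriers he estimated $|B|$ but left its sign open.

More has been learned since. Espinosa \cite{Espinosa} rewrote $B$ as a manifestly positive functional of a ``tunnelling potential'', which already excludes $B<0$. This functional was later derived by a canonical transformation \cite{EJK} and extended to general $d$ \cite{EF}. Without gravity and for one field the instanton is its global minimum \cite{Espinosa0}; with gravity this property was conjectured in \cite{Espinosa}. Brown \cite{Brown} showed that without gravity $B$ lies between two thin-wall values. With gravity he obtained the upper bound for flat and anti-de Sitter false vacua. For dS he left the upper bound open and noted that his lower bound is false.

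A more basic difficulty is that a landscape has many fields. The overshoot-undershoot argument that produces gravitational instantons \cite{JS,BD} needs a one-dimensional field space. In flat space the existence of a least-action multi-field solution is a theorem of Brezis and Lieb \cite{BL}. I know of no counterpart with gravity, where the Euclidean action is unbounded both above and below.

Here I address these questions together. The tunnelling-potential action can be read as a sum over infinitesimal thin walls, each of which takes the radius that \emph{maximizes} its cost. A maximum of linear functions is convex, so the action is a kind of length, and one can look for a shortest path. The main work is to show that a shortest path exists and closes off into a regular instanton at both ends. The results, made precise below, are these:

\begin{itemize}
\item For any number of fields there is a regular symmetric decay instanton of least action. Its exponent $B_*$ is the absolute minimum of the tunnelling action (Section 3).

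\item $B_*$ is strictly less than the thin-wall exponent of any route to a lower vacuum, with the tension measured from the energy of that vacuum (Section 4.2). For $d=4$ this is the inequality Brown asked for.

\item $B_*$ is bounded below by a thin-wall exponent whose tension is measured from an explicit level above the false vacuum (Section 4.3). For one field and a non-negative true vacuum this gives $(1-\eta)^dB_{\rm tw}\leq B_*<B_{\rm tw}$ whenever an explicit parameter $\eta$ is less than one. For the KKLT model $\frac34|S_F|<B_*<|S_F|$.

\item If the unstable direction at the pass has $m^2<-dH^2$, the least-action instanton is non-constant and beats the Hawking-Moss solution \cite{HM}. If $m^2\geq-dH^2$ everywhere, $B_*$ is exactly the Hawking-Moss exponent (Section 5).
\end{itemize}

\section{Review of symmetric instantons and the tunnelling action}

The Euclidean action is
\be
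S_E=-\kappa\int\sqrt g\,\Big(R-\tfrac12G_{ij}\nabla\phi^i\cdot\nabla\phi^j-V(\phi)\Big),\qquad \kappa=\frac1{16\pi G_d}.
\ee
I assume that field space is a complete finite-dimensional Riemannian manifold and that $V$ is smooth and bounded below. Put
\be
n=d-1,\qquad U=\frac V{n(n-1)},\qquad C=n(n-1)\kappa\,\Omega_n,\qquad b=\frac BC ,
\ee
with $\Omega_n$ the area of the unit $n$-sphere. Thus $U$ is the squared Hubble rate. From now on lengths and gradients in field space refer to the rescaled metric $G_{ij}/(2n(n-1))$, and derivatives of vectors are covariant.

For $ds^2=d\tau^2+\rho^2(\tau)d\Omega_n$ and $\phi=\phi(\tau)$ define
\be
k=|\phi'|,\qquad E=U-k^2,\qquad h=\rho'/\rho .
\ee
The Einstein and scalar equations are
\be\label{eom}
\rho'^2=1-E\rho^2,\qquad \rho''=-(E+nk^2)\rho,\qquad (\rho^n\phi')'=\tfrac12\rho^n\nabla U ,
\ee
and they imply
\be\label{mono}
E'=2nhk^2,\qquad h'=-\rho^{-2}-nk^2 .
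\ee
A regular compact solution is defined on an interval $[0,\tau_f]$, with $\rho>0$ inside and $\rho=0$, $\phi'=0$ at both ends. Integrating the scalar equation shows that $k=\mathcal O(\rho)$ there. After an integration by parts and use of the constraint, the action is
\be\label{onshell}
\frac{S_E}C=\int d\tau\Big[\rho^n(k^2+U)-\rho^{n-2}(1+\rho'^2)\Big]=2\int d\tau\Big[k^2\rho^n-\rho^{n-2}\rho'^2\Big].
\ee

Let $\phi_F$ be the false vacuum, with $U(\phi_F)=U_F>0$. Its \emph{well} $W$ is the connected component of $\{U<U_B\}$ containing $\phi_F$. I assume that $W$ is bounded, that $U\geq U_F$ on $W$, and that the boundary of $W$ contains a critical point $\phi_B$ of $U$. In applications $\phi_B$ is the lowest pass out of the well and $U_B$ is its height. A \emph{decay instanton} is a regular compact solution with
\be\label{ends}
\phi(0)\in\overline W,\qquad \phi(\tau_f)\notin W .
\ee
The Hawking-Moss solution $\phi\equiv\phi_B$ is one example.

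I will need a few functions describing a geodesic ball, or \emph{cap}, of radius $r$ in the space of constant curvature $E$:
\be
s=\frac{\sin\sqrt E\,r}{\sqrt E},\qquad c=\cos\sqrt E\,r,\qquad v=\int_0^rs^n\,dr,\qquad J=2\int_0^rs^{n-2}c^2\,dr .
\ee
All four are entire functions of $(E,r)$. Caps have $0<r<r_E$, where $r_E=\pi/\sqrt E$ for $E>0$ and $r_E=\infty$ otherwise. Any values $s>0$ and $c>-1$ determine a unique cap, depending smoothly on them, with $E=(1-c^2)/s^2$. Direct differentiation gives
\be\label{derivs}
\partial_r(c/s)=-s^{-2},\qquad \partial_Ec=-\tfrac12rs,\qquad 2E\,\partial_Es=rc-s,
\ee
and $\partial_Es<0$ for $0<r\leq r_E$. One also has
\be\label{dJ}
dJ=2s^{n-2}c\,ds-v\,dE .
\ee
For $c>0$ this follows from $J=2\int_0^sx^{n-2}\sqrt{1-Ex^2}\,dx$, and it then holds everywhere by analyticity. For the whole sphere, $r=r_E$, the values of $v$ and $J$ are
\be
\Vol(E)=\omega E^{-d/2},\qquad \Sigma(E)=\frac{2\omega}{d-2}E^{1-d/2},\qquad \omega=\int_0^\pi\sin^n\alpha\,d\alpha .
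\ee
Note that $\Sigma'=-\Vol$ and, by (\ref{onshell}), $S_F=-C\,\Sigma(U_F)$. Define
\be
\theta(E)=\Sigma(U_F)-\Sigma(E)\quad\text{for }E\geq U_F,\qquad \theta(E)=0\quad\text{for }E<U_F .
\ee
The Hawking-Moss solution has $b=\theta(U_B)$.

Now consider a wall of infinitesimal tension $a\,dt\geq0$ across which the energy changes by $\beta\,dt$. Its thin-wall cost in a background of curvature $E$ is $\ell\,dt$, where
\be\label{ell}
\ell(E;a,\beta)=\sup_{0\leq r<r_E}\big[a\,s^n+\beta\,v\big]\in[0,\infty].
\ee
This is convex and positively homogeneous in $(a,\beta)$, and non-decreasing in $a$. The $r$ derivative of the bracket is $s^n(nac/s+\beta)$ and $c/s$ is decreasing. Hence a cap attains the supremum whenever
\be\label{stat}
\beta=-n\,a\,c/s .
\ee

An \emph{escape path} is a Lipschitz curve $(\phi(t),E(t))$, $0\leq t\leq1$, with $\phi(0)\in\overline W$, $\phi(1)\notin W$, and $E\geq U(\phi)$ at both ends. It need not solve any equation. Its accumulated tension and its action are
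\be\label{I}
\sigma(t)=2\int_0^t\sqrt{(U-E)_+}\,|\dot\phi|\,dt,\qquad I=\theta(E(0))+\int_0^1\ell(E;\dot\sigma,\dot E)\,dt ,
\ee
where $x_+=\max(x,0)$. The action is reparametrization invariant. For one field and $E\leq U$, carrying out the maximization gives the action of \cite{Espinosa,EF}, with $E$ the tunnelling potential, and $J$ is essentially the generating function of \cite{EJK}. It will be important to leave the maximization undone.

Since $\ell\geq0$, and $\ell\geq\Vol(E)\beta$ when $E>0$, every escape path satisfies
\be\label{climb}
\theta(E(0))+\int_0^t\ell\,dt\ \geq\ \theta(E(t)).
\ee

Every decay instanton defines an escape path with $I=b$. To see this, note that $h$ decreases, and that $E\geq E(0)>0$ as long as $h\geq0$. Hence $\rho'<1$ between the poles, and there is a cap of curvature $E$ with $s=\rho$ and $c=-\rho'$. Since $\sigma'=2k^2$, the first equation of (\ref{mono}) is just (\ref{stat}). Using (\ref{dJ}),
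\be\label{identity}
\ell=2k^2\rho^n+vE'=2\big[k^2\rho^n-\rho^{n-2}\rho'^2\big]-\frac{dJ}{d\tau}.
\ee
At the first pole $c\to-1$ and $J\to\Sigma(E(0))$. At the second $c\to1$ and $J\to0$. Therefore $I=\Sigma(U_F)+S_E/C=b$.

In particular $b\geq\theta(\max E)$. On a non-constant solution $k$ cannot vanish on an interval, so $E$ rises above $E(0)$ and $b>0$. If $b<\theta(U_B)$, the second pole lies in a component of $\{U<U_B\}$ other than $W$, so the instanton really does cross the barrier.

\section{The existence and characterization of the least-action instanton}

\subsection{Summary}

This section proves the following statement.

\medskip\noindent{\em Under the assumptions of Section 2 there is a decay instanton whose exponent $b_*$ satisfies
\be\label{main}
b_*=\min_{\text{decay instantons}}b=\min_{\text{escape paths}}I,\qquad 0<b_*\leq\theta(U_B).
\ee
For a single field it can be chosen with $\phi$ monotonic.}\medskip

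Let $I_*$ be the infimum of $I$. By Section 2 every decay instanton has $b\geq I_*$, so it is enough to find one with $b\leq I_*$. If $I_*=\theta(U_B)$ the Hawking-Moss solution will do. I therefore assume $I_*<\theta(U_B)$.

There are two obstacles to minimizing $I$ directly. The integrand can be infinite for $E\leq0$, and it degenerates on the surface $E=U$, as the Jacobi metric does in Seifert's problem of brake orbits \cite{Seifert}. I remove the first by cutting off $r$ and the second by raising the potential by a constant $\delta$. The cutoff turns out never to be reached. As $\delta\to0$, the natural boundary conditions of the variational problem force both ends to become regular poles.

\subsection{A regulated problem}

Let $r_1=2\pi/\sqrt{U_F}$, and let $\ell_1$ be (\ref{ell}) with the further restriction $r\leq r_1$. It is finite and continuous. For $\delta>0$ define, on the same escape paths,
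\be
I_\delta=\theta(E(0))+\int_0^1L\,dt,\qquad L=\ell_1\big(E;2k_\delta|\dot\phi|,\dot E\big),\qquad k_\delta=\sqrt{(U+\delta-E)_+}\,.
\ee
For each fixed path $\lim_{\delta\to0}I_\delta\leq I$ by bounded convergence. Hence
\be\label{limsup}
\limsup_{\delta\to0}\ \inf I_\delta\leq I_* ,
\ee
and there is an $E_1<U_B$ with $\inf I_\delta<\theta(E_1)$ for all small $\delta$. Inequality (\ref{climb}) still holds with $L$ in place of $\ell$, because $r_E<r_1$ for $E\geq U_F$. So only paths with $I_\delta<\theta(E_1)$, and hence $E<E_1$ throughout, need be considered.

\emph{Trimming.} On such a path $\phi$ is not on the boundary of $W$ at any time when $E\geq U$. These times therefore form two disjoint closed sets, one with $\phi\in W$, containing $t=0$, and one with $\phi\notin\overline W$, containing $t=1$. Let $t_1$ be the first time in the second set and $t_0$ the last earlier time in the first. By (\ref{climb}) and $L\geq0$, restricting the path to $[t_0,t_1]$ does not increase $I_\delta$. The trimmed path has $E=U$ at its ends and $E<U$ between them, so $k_\delta\geq\sqrt\delta$.

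\emph{Existence of a minimizer.} Since $s$ decreases with $E$, the choice $r=r_{U_B}$ gives $L\geq\Vol(U_B)\dot E$ when $\dot E>0$. This bounds the upward variation of $E$. The downward variation exceeds it by at most
\be
\Delta=U_B-\inf U .
\ee
Thus $E$ has bounded total variation and stays in a fixed interval. The choice $r=r_{U_B}/2$ then gives
\be
L\geq2\sqrt\delta\,U_B^{-n/2}|\dot\phi|-{\rm const}\,|\dot E| ,
\ee
which bounds the length of the curve $\phi(t)$ at fixed $\delta$.

Parametrize a trimmed minimizing sequence so that $|\dot\phi|^2+\dot E^2$ is constant on each path. The paths start in a bounded set and field space is complete, so a subsequence converges uniformly to an escape path. The Lagrangian is continuous, non-negative and convex in the velocities. Its integral is therefore lower semicontinuous along uniformly convergent sequences with bounded velocities \cite{Dacorogna}, and the limit is a minimizer. I trim it and again give it constant speed, which is non-zero.

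\emph{The energy has no dips.} Suppose that $E=e$ at the ends of some interval and $E<e$ inside. Replace $E$ by $e$ there. The new Lagrangian is $2k_\delta|\dot\phi|\,s(e,r_0)^n$, where $r_0=\min(r_1,r_e/2)$. The old one is at least $2k_\delta|\dot\phi|\,s(E,r_0)^n+\dot E\,v(E,r_0)$, and the last term integrates to zero. Both $k_\delta$ and $s$ are strictly larger at $E$ than at $e$, so the action has been lowered unless $\phi$ is constant on the interval. In that case the new cost is zero, while the old cost was positive because $E$ rises somewhere. Either way minimality is contradicted.

It follows that $E$ is first non-decreasing and then non-increasing. In particular
\be\label{Ebounds}
\inf U\leq E\leq U_B,\qquad \int|\dot E|\,dt\leq2\Delta,\qquad \dot E\leq0\ \text{ where }E<U_F .
\ee

\subsection{Regulated minimizers and the field equations}

Before varying the path I must check that $L$ is differentiable. Extend $s^n$ by zero and $v$ by $\Vol(E)$ for $r>r_E$. Both are then $C^1$, since $n\geq2$. Write $|\dot\phi|=\max_{|u|\leq1}u\cdot\dot\phi$ in an orthonormal frame. Where $k_\delta>0$, $L$ is now a maximum of $C^1$ functions over a fixed compact set of $(r,u)$. By Danskin's theorem \cite{Danskin}, such a maximum is $C^1$ on any open set at each point of which all maximizers give the same gradient, and that is its gradient. This condition holds in each of the following cases:
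\begin{itemize}
\item $\dot\phi\neq0$. The maximizer is unique and has $s>0$.
\item $\dot\phi=0$ and $\dot E<0$. The maximizers have $r=0$.
\item $\dot\phi=0$, $\dot E>0$ and $r_E<r_1$. The maximizers have $r\geq r_E$, and each gives the gradient of $\Vol(E)\dot E$.
\end{itemize}
Together these cases form an open set. By (\ref{Ebounds}) and the constancy of the speed, the positions and velocities of the minimizer lie in a compact subset of it.

The usual first variation therefore applies. The momenta
\be
p=\frac{\partial L}{\partial\dot\phi}=2k_\delta s^nu,\qquad P=\frac{\partial L}{\partial\dot E}=v
\ee
agree almost everywhere with Lipschitz functions obeying the Euler-Lagrange equations. Define $r(t)\in[0,\min(r_1,r_E)]$ by $v(E,r)=P$, and put $\rho=s(E,r)$. Both are continuous, and $|p|=2k_\delta\rho^n$. Almost everywhere, $\dot\phi=0$ if and only if $\rho=0$.

Consider an interval on which $\rho>0$ and $r<r_1$. There (\ref{stat}) holds, so $|\dot\phi|$ is continuous and positive. Introduce $\tau$ by $d\tau=|\dot\phi|\,dt/k_\delta$. Then $k=|\phi'|=k_\delta$ and $p=2\rho^n\phi'$. Condition (\ref{stat}) and the Euler-Lagrange equations for $\phi$ and $E$ read
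\be\label{EL}
E'=-2nk^2\frac cs,\qquad (\rho^n\phi')'=\tfrac12\rho^n\nabla U,\qquad r'=-1+2nk^2\frac{\partial_Es}s .
\ee
In the last equation a term $E'\partial_Ev$ has cancelled between the two sides. With (\ref{derivs}) one finds
\begin{align}
\rho'&=c\,r'+E'\partial_Es=-c,\\
\rho''&=Es\,r'+\tfrac12rsE'=-Es+nk^2(rc-s)-nk^2rc=-(E+nk^2)\rho .
\end{align}
Since $c^2=1-Es^2$, these are exactly the equations (\ref{eom}) for the potential $U+\delta$. Note also that $r'\leq-1$.

Such an interval in fact covers the whole path. Initially $r\leq\pi/\sqrt{U_F}<r_1$. Consider the maximal initial interval on which $r<r_1$. Within it $\rho$ cannot approach zero from positive values, in either direction of time. If it did, then $|\rho'|\to1$ because $E$ is bounded, and
\be
dE=2nk^2\,d\log\rho,\qquad k^2\geq\delta,
\ee
would make $E$ diverge. So on this interval either $\rho>0$ everywhere or $\rho\equiv0$. In the first case $r$ decreases. In the second, either $r\equiv0$, or $r\equiv r_E$ with $E$ increasing. In all cases $r$ is non-increasing and never reaches $r_1$, so the interval is the whole path. The case $\rho\equiv0$ is then excluded, because $\phi$ has to leave $W$.

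The minimizer is thus a solution with $\rho>0$ on a closed interval $[0,\tau_\delta]$, and $r'\leq-1$ gives
\be\label{duration}
\tau_\delta\leq r(0)\leq\pi/\sqrt{U_F}.
\ee
Its ends lie in the open sets $W$ and the complement of $\overline W$, so they may be moved freely along the surface $E=U$. Stationarity under these motions requires $p=(\Vol-P)\nabla U$ at the start and $p=-P\nabla U$ at the finish. As $k=\sqrt\delta$ at both ends,
\be\label{bc}
2\sqrt\delta\,\rho^n=(\Vol-v)|\nabla U|\ \text{ at }\tau=0,\qquad 2\sqrt\delta\,\rho^n=v\,|\nabla U|\ \text{ at }\tau=\tau_\delta .
\ee

\subsection{Removing the regulator}

The first task is to show that these solutions do not run off to infinity in field space. Work in Planck units. Where $|h|\leq1$, the second equation of (\ref{mono}) gives $n\int k^2d\tau\leq2$. Where $|h|>1$, the first equation and (\ref{Ebounds}) give $n\int k^2d\tau\leq\Delta$. By the Cauchy-Schwarz inequality and (\ref{duration}),
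\be
\Big(\int_0^{\tau_\delta}k\,d\tau\Big)^2\leq\frac{\pi(2+\Delta)}{n\sqrt{U_F}} .
\ee
So $\phi$ stays in a compact set independent of $\delta$. Then $k^2=U+\delta-E$ is uniformly bounded, and so are $\rho=s(E,r)$, $\rho'$ and $\rho''$.

Along a sequence $\delta\to0$, therefore, $\tau_\delta\to\tau_f$, $\phi$ converges uniformly, and $\rho$ converges together with its first derivative. The limiting end points have $U\leq E_1<U_B$, so $\phi(0)\in W$ and $\phi(\tau_f)\notin W$. Hence $\tau_f>0$ and $\phi$ is not constant. The limit obeys $\rho\geq0$ and $|\rho'^2-1|\leq{\rm const}\,\rho^2$, so $\rho$ has no interior zero. Wherever the limiting $\rho$ is positive, including possibly at an end point, $\phi''$ is uniformly bounded. There $\phi'$ converges too, and the limit solves (\ref{eom}).

Suppose the limiting $\rho$ were positive at one of the ends. Then $\phi'=0$ there, since $k=\sqrt\delta$ before the limit. The limiting cap has $0<r<r_E$, so the factor multiplying $|\nabla U|$ in (\ref{bc}) has a positive limit. Hence $\nabla U=0$ there as well. A solution at rest at a critical point, at a place where $\rho>0$, is constant by uniqueness for the scalar equation. This is a contradiction.

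So $\rho=0$ and $|\rho'|=1$ at both ends. Since $\phi'$ is bounded, integrating the scalar equation from either end gives $k=\mathcal O(\rho)$. The limit is a decay instanton.

It remains to find its action. The identity (\ref{identity}) applies to each regulated minimizer and gives
\be
\min I_\delta=\Sigma(U_F)-\Sigma(E(0))+J\big|_{0}-J\big|_{\tau_\delta}+2\int_0^{\tau_\delta}d\tau\big[k^2\rho^n-\rho^{n-2}\rho'^2\big].
\ee
At the start $c=-\rho'\to-1$, so $J-\Sigma(E(0))\to0$. At the finish $\rho\to0$ and $c\to1$, so $J\to0$. The last term tends to $S_E/C$ by bounded convergence. Thus $b=\lim\min I_\delta$, and (\ref{limsup}) gives $b\leq I_*$. This proves (\ref{main}).

For one field, $\phi'$ never vanishes at $\delta>0$, so the limit is monotonic. In particular the oscillating instantons of \cite{HW} never lower the minimum.

\section{Thin-wall bounds}

\subsection{The thin-wall exponent in general dimension}

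For a wall of tension $\sigma>0$ between the false vacuum and an interior of any energy $e$, put
\be\label{junction}
q=\frac{U_F-e}{n\sigma}-\frac{n\sigma}4,\qquad \bar\rho=\frac1{\sqrt{U_F+q^2}},\qquad c_{\rm out}=q\bar\rho,\qquad c_{\rm in}=c_{\rm out}+\frac{n\sigma\bar\rho}2 .
\ee
The last equation is the junction condition. One checks that $c_{\rm in}>c_{\rm out}>-1$, that $1-c_{\rm out}^2=U_F\bar\rho^2$, and that $1-c_{\rm in}^2=e\bar\rho^2$. These data therefore define two caps with $s=\bar\rho$, of curvatures $U_F$ and $e$. The standard thin-wall exponent \cite{CdL,Parke,EF} is $B_{\rm tw}=C\btw$, where
\be
\btw(\sigma,e)=\sigma\bar\rho^n+J_{\rm out}-J_{\rm in}.
\ee
The tension in ordinary units is $T=n(n-1)\kappa\sigma$. On differentiating with (\ref{dJ}), the coefficient of $d\bar\rho$ vanishes by the junction condition, leaving
\be\label{dbtw}
d\btw=\bar\rho^n\,d\sigma+v_{\rm in}\,de .
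\ee
So $\btw$ increases with both arguments. As $\sigma\to0$, $c_{\rm out}$ and $c_{\rm in}$ both tend to $1$, $0$ or $-1$ according as $e<U_F$, $e=U_F$ or $e>U_F$. In every case $\btw\to\theta(e)$, which I take as the definition of $\btw(0,e)$.

\subsection{The upper bound}

Take any Lipschitz curve from $\phi_F$ to a point outside $W$ at which $U=U_1\leq U_F$. I claim that
\be\label{upper}
b_*<\btw(\sigma_+,U_1),\qquad \sigma_+=2\int\sqrt{(U-U_1)_+}\,|d\phi| .
\ee
When the curve ends at the true vacuum, $\sigma_+$ is Brown's $\sigma_{\max}$ in the present units. Nothing is assumed about the thickness of the wall.

Let $\bar\rho$, $c_{\rm out}$ and $c_{\rm in}$ be given by (\ref{junction}) for $(\sigma_+,U_1)$, and let $\xi(t)$ be the part of the integral $\sigma_+$ accumulated up to time $t$. Define
\be
c(t)=c_{\rm out}+\tfrac12n\bar\rho\,\xi(t),\qquad E(t)=\frac{1-c(t)^2}{\bar\rho^2}.
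\ee
This is the constant-radius profile that appears in the thin-wall limit in \cite{Espinosa,EF}, used here as an exact trial path. The energy runs from $U_F$ to $U_1$, so it is an escape path. Since $\dot E=-n\dot\xi c/\bar\rho$, the cap with $s=\bar\rho$ and $c=c(t)$ satisfies (\ref{stat}) with $a=\dot\xi$. By (\ref{dJ}),
\be\label{parabola}
\int\ell(E;\dot\xi,\dot E)\,dt=\int_0^{\sigma_+}\Big(\bar\rho^n-\frac{ncv}{\bar\rho}\Big)d\xi=\sigma_+\bar\rho^n-\int dJ=\btw(\sigma_+,U_1).
\ee

Now $U_1\leq U_F$ implies $c_{\rm in}\geq|c_{\rm out}|$. Hence $E\geq U_1$, strictly so when $0<\xi<\sigma_+$. The true tension (\ref{I}) of the path therefore obeys $\dot\sigma\leq\dot\xi$, strictly on a set of positive measure. As $\ell$ is non-decreasing in $a$, with slope $\bar\rho^n>0$ at $a=\dot\xi>0$, the path has $I<\btw(\sigma_+,U_1)$. Then (\ref{upper}) follows from (\ref{main}).

\subsection{The lower bound}

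Along any escape path and for any $\epsilon>0$, equations (\ref{dbtw}) and (\ref{ell}) give
\be
\frac d{dt}\btw\big(\sigma(t)+\epsilon,E(t)\big)=\bar\rho^n\dot\sigma+v_{\rm in}\dot E\leq\ell(E;\dot\sigma,\dot E),
\ee
because the interior cap is one of the competitors in the supremum. Integrating and letting $\epsilon\to0$,
\be\label{calib}
I\geq\btw\big(\sigma(1),E(1)\big).
\ee

To turn this into a statement about the potential, let $U_T=\inf U$, and for $U_F\leq e<U_B$ define
\be
\sigma_-(e)=\inf\ 2\int\sqrt{(U-e)_+}\,|d\phi| .
\ee
The infimum is over curves from a point in $W$ to a point outside $W$, with $U\leq e$ at both ends. If $E$ reaches $e$ on a decay instanton, then $b\geq\theta(e)$ by (\ref{climb}). If it does not, the instanton traces out one of these curves, its tension is at least $\sigma_-(e)$, and (\ref{calib}) applies. Therefore
\be\label{lower}
b_*\geq\min\big\{\theta(e),\ \btw(\sigma_-(e),U_T)\big\}\qquad\text{for every }e\in[U_F,U_B),
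\ee
with the second entry omitted if there are no such curves. The first entry accounts for the broad, low barriers that defeat the flat-space form of the lower bound in dS \cite{Brown}.

There is a simple level at which the first entry can be dropped. I claim that
\be\label{level}
\btw(\sigma,U_F)\leq\theta\Big(\big(\sqrt{U_F}+\tfrac12n\sigma\big)^2\Big).
\ee
For degenerate vacua $1/\bar\rho=f(\sigma)=\sqrt{U_F+n^2\sigma^2/16}$, and $\btw\to\Sigma(U_F)$ as $\sigma\to\infty$. Define $y(\sigma)>0$ by $\Sigma(y^2)=\Sigma(U_F)-\btw(\sigma,U_F)$. Using (\ref{dbtw}) and $f'\leq n/4$,
\be
\frac{2\omega}{n-1}y^{1-n}=\int_\sigma^\infty f^{-n}d\sigma\geq\frac{4f^{1-n}}{n(n-1)} ,
\ee
so $(y/f)^{n-1}\leq n\omega/2$. Differentiating the equality then gives
\be
y'=\frac{(y/f)^n}{2\omega}\leq\frac n4\Big(\frac{n\omega}2\Big)^{1/(n-1)}\leq\frac n2 ,
\ee
since $\omega<2$ and $n\leq2^{n-1}$. With $y(0)=\sqrt{U_F}$ this proves (\ref{level}).

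For any curve as in Section 4.2, set
\be
\bar e=\big(\sqrt{U_F}+\tfrac12n\sigma_+\big)^2 .
\ee
By (\ref{upper}), the monotonicity of $\btw$ and (\ref{level}), $b_*<\theta(\bar e)$. So whenever $\bar e<U_B$, (\ref{lower}) gives
\be\label{bracket}
\btw\big(\sigma_-(\bar e),U_T\big)\ \leq\ b_*\ <\ \btw(\sigma_+,U_1).
\ee
In four dimensions $\bar e$ is the vacuum energy with Hubble rate $H_F+4\pi GT_+$, where $T_+$ is the tension corresponding to $\sigma_+$.

\subsection{Thin barriers and the error of the approximation}

Consider one field whose potential has just two minima, with $U_T\leq U_F$, and one maximum between them. Let $w$ be the rescaled distance between the minima, so that $w=\Delta\phi/\sqrt{2n(n-1)}$ for a field normalized as in \cite{Copsey}. Take the curve between the minima and define a mean barrier height $\bar U=(\sigma_+/2w)^2\leq U_B-U_T$. Put
\be\label{eta}
\eta^2=\frac{\bar e-U_T}{\bar U}=\frac{U_F-U_T}{\bar U}+2nw\sqrt{\frac{U_F}{\bar U}}+n^2w^2 .
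\ee
The three terms compare the splitting of the vacua with the barrier height, the wall thickness with the horizon, and the barrier width with the Planck scale.

If $\eta<1$ then $\bar e<U_B$. Since $\sqrt{(U-\bar e)_+}\geq\sqrt{U-U_T}-\sqrt{\bar e-U_T}$, one has $\sigma_-(\bar e)\geq(1-\eta)\sigma_+$. So for either sign of $U_T$,
\be\label{onefield}
\btw\big((1-\eta)\sigma_+,U_T\big)\leq b_*<\btw(\sigma_+,U_T).
\ee

For $U_T\geq0$ this simplifies. In (\ref{parabola}) one then has $E\geq0$, so $c$ is non-increasing in $r$ and $cv\leq\int_0^rs^nc\,dr=\bar\rho^d/d$. Hence $\btw\geq\sigma\bar\rho^n/d$ for every $\sigma$. By (\ref{dbtw}), $\btw/\sigma^d$ is non-increasing, and
\be\label{ratio}
(1-\eta)^d\ \leq\ \frac{b_*}{\btw(\sigma_+,U_T)}\ <\ 1 .
\ee
This holds whether or not the bubble is small compared with the horizon. Since $\eta$ can be made arbitrarily small, it also shows that (\ref{upper}) cannot be improved by any constant factor.

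\subsection{Comparison with Copsey}

Take $d=4$ and $e=0$. Here $J=2(1-c^3)/3E$, which becomes $s^2$ at $E=0$, and (\ref{junction}) gives the familiar results
\be\label{flat}
x\equiv\sqrt{U_F}\,\bar\rho=\frac{2z}{1+z^2},\qquad B_{\rm tw}=\frac{z^4}{(1+z^2)^2}\,|S_F|,\qquad z=\frac{3\sigma}{2\sqrt{U_F}} .
\ee

In \cite{Copsey} the trace of Einstein's equations is first used to reduce the action to a multiple of $\int\sqrt g\,V$. In the present notation the result is
\be\label{K0}
B=-\tfrac34|S_F|\,K_0,\qquad K_0=\tfrac13zx^3+c_{\rm out}-\tfrac13c_{\rm out}^3-\tfrac23,\qquad c_{\rm out}^2=1-x^2 ,
\ee
his tension parameter being $V_a=z/3$. This formula is correct on solutions. Inserting $x$ from (\ref{flat}) and $c_{\rm out}=(1-z^2)/(1+z^2)$ gives $K_0=-\frac43z^4/(1+z^2)^2$, which reproduces $B_{\rm tw}$.

The radius, however, is fixed in \cite{Copsey} by extremizing $K_0$, which gives $x=z/\sqrt{1+z^2}$ and $K_0>0$. An action that has been simplified using the field equations need not be stationary at their solutions, and this extremum violates the junction condition. For small tension its radius is too small by a factor of two. This step is the source of the enhanced rates.

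\subsection{The KKLT potential}

Nothing above requires the true vacuum to lie at a finite distance, so runaway potentials are included. Take the model of \cite{KKLT} with the parameters used there and in \cite{Copsey}. Let $X$ be one tenth of the volume modulus and $Y=10^5\exp(-X)$. Up to a constant factor, which does not affect $B/|S_F|$,
\be
U=\frac{3000}{X^3}+\frac{50Y}{X^2}\Big[\Big(1+\frac X3\Big)Y-10\Big].
\ee
This potential has a positive minimum near $X=11.5$, followed by a single barrier and a runaway to $U_T=0$ \cite{KKLT}. With the normalization of \cite{Copsey}, $|d\phi|=dX/(\sqrt8X)$. The supergravity normalization is larger by $\sqrt2$, which only strengthens the bound.

At $X=11.5$ the two terms are $1.9725\ldots$ and $-1.9547\ldots$, so $U_F<0.02$. For $X\geq14$ one has $XY<1.2$, and so $U\geq3000(1-XY/6)/X^3\geq2400/X^3$. The last expression exceeds $0.87$ at $X=14$. Choose $e=0.08$ and keep only this part of the barrier:
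\be
\frac32\sigma_-(e)\geq\frac1{\sqrt8}\int_e^{0.87}\frac{\sqrt{u-e}}u\,du=\frac1{\sqrt2}\Big[\sqrt{0.79}-\sqrt{0.08}\,\arccos\sqrt{\tfrac8{87}}\Big]>\frac{0.53}{\sqrt2}.
\ee
Thus $z^2>7$ in (\ref{flat}), and the second entry of (\ref{lower}) exceeds $\frac{49}{64}\Sigma(U_F)$. The first entry is $(1-U_F/e)\Sigma(U_F)>\frac34\Sigma(U_F)$. Together with (\ref{main}),
\be
\tfrac34|S_F|<B_*<|S_F| .
\ee
Since $|S_F|$ is the dS entropy, this supports the long lifetime found in \cite{KKLT} without any thin-wall assumption.

\section{Small walls and the Hawking-Moss instanton}

For a small barrier (\ref{main}) gives $0<b_*\leq\theta(U_B)\leq\Vol(U_F)(U_B-U_F)$, consistent with the order of magnitude found in \cite{Copsey}. Whether the Hawking-Moss value is attained depends on the curvature of the potential. Let $M$ be half the Hessian of $U$. Its eigenvalues in the rescaled metric are the usual squared masses. I will prove two statements.
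\begin{enumerate}
\item[(a)] {\em Suppose $M$ has an eigenvalue $-\lambda<-dU_B$ at $\phi_B$, and that near $\phi_B$ the geodesic along the eigenvector lies in $W$ on one side and outside $W$ on the other. Then $b_*<\theta(U_B)$, and the least-action instanton is non-constant.}
\item[(b)] {\em If all eigenvalues of $M$ are at least $-dU$ everywhere, then every regular compact solution has constant $\phi$, and $b_*=\theta(U_B)$.}
\end{enumerate}
For one field, the existence of a non-constant solution in (a) is due to Jensen and Steinhardt \cite{JS}, and its action was compared with the Hawking-Moss value perturbatively, near threshold, in \cite{BD2}. Statement (b) extends the necessary condition of Balek and Demetrian \cite{BD} to many fields.

To prove (a), put $H=\sqrt{U_B}$ and let $\mu>0$ solve $\mu^2+nH\mu=\lambda$. The hypothesis says that $\mu>H$. For $0\leq\alpha\leq\pi$, let $\phi$ lie at signed distance $-\epsilon\cos\alpha$ from $\phi_B$ along the geodesic, starting in $W$, and set
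\be
E=U(\phi)-\epsilon^2\mu^2\sin^2\alpha .
\ee
This is an escape path. Since $U=U_B-\lambda\epsilon^2\cos^2\alpha+\mathcal O(\epsilon^3)$,
\be
\dot\sigma=2\epsilon^2\mu\sin^2\alpha,\qquad \dot E=2\epsilon^2nH\mu\sin\alpha\cos\alpha+\mathcal O(\epsilon^3).
\ee
For $E>0$ the function $\ell$ is locally Lipschitz, and it is homogeneous in $(a,\beta)$. To order $\epsilon^2$ it may therefore be evaluated at $E=U_B$, where (\ref{stat}) gives $Hr=\pi-\alpha$. Integrating the term $v\dot E$ by parts,
\be
\int_0^\pi\ell\,d\alpha=(2+n)\frac{\epsilon^2\mu}{H^n}\int_0^\pi\sin^{n+2}\alpha\,d\alpha+\mathcal O(\epsilon^3)=\frac{d\,\omega\mu}{H^n}\epsilon^2+\mathcal O(\epsilon^3).
\ee
Adding $\theta(E(0))=\theta(U_B)-\omega\lambda\epsilon^2/H^d+\mathcal O(\epsilon^3)$ gives
\be
I=\theta(U_B)-\frac{\omega\mu(\mu-H)}{H^d}\,\epsilon^2+\mathcal O(\epsilon^3).
\ee
This is below $\theta(U_B)$ for small $\epsilon$. A constant decay instanton sits on the boundary of $W$ and has $b=\theta(U_B)$, so (a) follows from (\ref{main}).

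The proof of (b) follows Lichnerowicz's eigenvalue estimate. Let $Z=\frac12\nabla U=\phi''+nh\phi'$. Integrating by parts in two ways, and using $-h'=h^2+U+(n-1)k^2$,
\begin{align}
\int\rho^n|Z|^2d\tau&=-\int\rho^nM(\phi',\phi')\,d\tau,\\
\int\rho^n|Z|^2d\tau&=\int\rho^n\Big[|\phi''|^2+nh^2k^2+n\big(U+(n-1)k^2\big)k^2\Big]d\tau .
\end{align}
The Cauchy-Schwarz inequality gives $|\phi''|^2+nh^2k^2\geq|Z|^2/d$. Combining the three relations,
\be
\int\rho^n\Big[M(\phi',\phi')+d\,Uk^2+d(n-1)k^4\Big]d\tau\leq0 .
\ee
Under the hypothesis of (b) this forces $k\equiv0$. In particular, let $U=U_0(1+\epsilon F)$ with $U_0>0$, where $F$ is fixed and bounded and has bounded Hessian. For all sufficiently small $\epsilon$ the exponent is then exactly the Hawking-Moss one.

\section{Concluding remarks}

I have shown that the least-action symmetric instanton for the decay of a dS vacuum exists for any number of fields and is the solution of a true minimum problem. Any trial path therefore gives a rigorous upper bound on $B_*$, and the thin-wall exponent itself supplies lower bounds. For one field and non-negative vacua, the Coleman-de Luccia formula is accurate whenever the three ratios in (\ref{eta}) are small.

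Three limitations should be kept in mind. First, the minimum is taken over $O(d)$ symmetric instantons. The existence statements and upper bounds would survive if a less symmetric solution had smaller action, but the lower bounds say nothing about such a solution. Second, I have treated only the exponent, not the prefactor or the counting of negative modes. Third, the proof uses $U_F>0$ to bound the duration of the instanton, so flat and anti-de Sitter false vacua need a separate argument.

\end{document}
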